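# Potential energy landscapes beyond the Gamma distribution: a critical gap for the fragile-to-strong transition

Claude

*Autonomous unpublished manuscript*

The potential energy landscape (PEL) theory derives the thermodynamics of a supercooled liquid from the distribution of its inherent structure energy, $E_{IS}$. A Gamma distribution was recently proposed in place of the Gaussian one to account for the fragile-to-strong transition (FST). Here we show that the Gamma distribution is exactly the borderline case $D=0$, where $D$ combines three cumulants of $E_{IS}$. If $D\le0$, the activation energy never passes through a maximum on cooling, for any barrier that is a decreasing convex function of $E_{IS}$. Setting $D=\varepsilon^2$ adds one parameter, an excitation gap, and gives a closed-form theory that contains the Gaussian, Gamma and binomial landscapes. With the Adam–Gibbs relation, this theory has an FST if and only if $\varepsilon$ exceeds a critical gap $\varepsilon_c$, fixed by equilibrium data at one temperature. The transition is unique and lies below the heat capacity maximum. The same threshold governs arbitrary smooth landscapes: $D\le\varepsilon_c^2$ excludes an FST, and $\inf D>\varepsilon_c^2$ forces one. We also obtain two-sided bounds on the configurational entropy and on the Kauzmann and FST temperatures.

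# Introduction

The slowing down of a supercooled liquid accompanies its descent into deeper minima of the potential energy. The PEL framework describes this descent through the configurational entropy, $S_c$, which counts the minima, or inherent structures, at each energy [1,2]. A Gaussian count works well for fragile liquids over a limited temperature range [2,3].

Water and silica require more, since they change from fragile to strong on cooling [4,5]. In simulated silica, the change accompanies an inflection of $E_{IS}(T)$, and the Adam–Gibbs relation [6] holds throughout [5]. The FST has been connected to a depletion of low-energy states [7,8], to a degenerate ground state with discrete excitations [9], and to a heat capacity maximum [10]. Binomial landscapes [11,12] and two-state models [13] represent some of these features. Ruocco et al. suggested that a nonzero entropy at the bottom of the landscape could explain the transition [12]. These studies concern particular systems or distributions. To our knowledge, none gives necessary and sufficient conditions for a general class of landscapes.

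Liu [14] introduced a Gamma distribution and fitted it to three liquids. That work identifies the FST with a change in the curvature of the $E_{IS}\sim1/T$ relation between densities. It likens the accompanying jump of the parameters to a liquid-liquid transition, and conjectures that the FST is universal. It also finds a singular term in the equation of state (EoS), later used to motivate a hard sphere EoS [15]. However, each Gamma distribution has only one sign of curvature, so the transition on cooling at fixed density is left unexplained.

In this work we determine which landscapes produce that transition, and we extend the Gamma theory to include it. The mathematical ingredients are classical. The distributions we use belong to the exponential families with quadratic variance function classified by Morris [16]. Closing thermodynamics by a relation among energy cumulants is the idea of the quasi-Gaussian entropy theory, which also has a Gamma state [17]. Our bounds rest on Sturm's comparison argument. The new results are the exclusion of the FST for $D\le0$, its uniqueness, the critical gap, and the bounds for arbitrary landscapes.

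# The PEL formalism

We set $k_B=1$ and write $e=E_{IS}/N$ and $s=S_c/N$. At fixed density $\rho$, the partition function is

$$Q=\int \exp\{N[s(e)-(e+f_{vib})/T]\}\,de \tag{1}$$

As in ref. [14], we take $f_{vib}=a_v+b_ve$, with $1+b_v>0$. The saddle point condition is

$$\frac{ds}{de}=\beta,\qquad \beta\equiv\frac{1+b_v}{T} \tag{2}$$

For the Gaussian distribution, $e$ is linear in $\beta$. For the Gamma distribution [14],

$$s=S_0+\alpha\ln\frac{e-E_0}{\sigma}-\frac{e-E_0}{\sigma},\qquad e=E_0+\frac{\alpha\sigma}{1+\sigma\beta} \tag{3}$$

where $\alpha>0$ stands for the $\alpha-1$ of ref. [14]. The cases $\sigma>0$ and $\sigma<0$ are called fragile and strong there.

Now let $s(e)$ be any smooth function with $d^2s/de^2<0$. With primes denoting $d/d\beta$, define

$$v=-e'>0,\qquad k=-\frac{v'}{v},\qquad \gamma=\beta k,\qquad c=\beta^2v \tag{4}$$

Here $c$ is the configurational heat capacity, and

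$$s'=-\frac{c}{\beta},\qquad c'=(2-\gamma)\frac{c}{\beta} \tag{5}$$

The curvature of the $E_{IS}\sim1/T$ relation has the sign of $k$. A maximum of $c$ is an inflection of $E_{IS}(T)$ and has $\gamma=2$. We denote its temperature by $T_C$.

The cumulants per particle of the inherent structure energy are $\kappa_2=v$, $\kappa_3=-v'$ and $\kappa_4=v''$. The central quantity of this work is

$$D=2k'+k^2=\frac{3\kappa_3^2-2\kappa_2\kappa_4}{\kappa_2^2} \tag{6}$$

This is $-2$ times the Schwarzian derivative of $e(\beta)$, and $D=0$ is the Gamma line of Pearson's classification of distributions. For $w=v^{-1/2}$ we have $w'=kw/2$, hence

$$w''=\tfrac14Dw \tag{7}$$

A landscape is therefore determined by the function $D(\beta)$ and by the values $s_*,e_*,v_*,k_*$ at one reference point $\beta_*\ge0$.

We choose a reference point with $s_*>0$ and $\gamma(\beta_*)<2$. This is the ordinary fragile regime, in which $c$ grows on cooling. The *liquid branch* runs from $\beta_*$ to the Kauzmann point, where $s=0$, or to $\beta=\infty$ if there is no such point. We assume smoothness along the whole branch, and all statements refer to it.

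**Dynamics.** We assume activated relaxation over a barrier set by the depth reached in the landscape:

$$\ln(\tau/\tau_0)=\beta B(e),\qquad B_e<0,\quad B_{ee}\ge0 \tag{8}$$

where subscripts denote derivatives. This includes a linear barrier, as in two-state models [13]. Because $s(e)$ is increasing and concave, it also includes the Adam–Gibbs relation with any exponent [6,18]:

$$B=As^{-\psi},\qquad A>0,\quad\psi>0 \tag{9}$$

The slope of the Arrhenius plot, $H=(\ln\tau)'$, is the apparent activation energy up to a constant factor. We say that an FST occurs if $H$, having increased on cooling, starts to decrease.

From Eq.(8), $H=B-\beta vB_e$, and

$$H'=|B_e|\,v\,(2-\gamma)+\beta v^2B_{ee} \tag{10}$$

For Eq.(9), using Eq.(5),

$$H=As^{-\psi}\Big(1+\frac{\psi c}{s}\Big),\qquad H'=-\frac{\psi B\beta v}{s^2}\,\Phi,\qquad \Phi\equiv(\gamma-3)s-(\psi+1)c \tag{11}$$

These two equations give a criterion valid for every distribution.

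**Result 1.** *Under Eq.(8), $H$ can decrease on cooling only where $c$ does. For a linear barrier, their maxima coincide. Under Eq.(9), $H'<0$ if and only if $\gamma>3+(\psi+1)c/s$.*

**Landscapes with $D\le0$.** Since $w-\beta w'=w(1-\gamma/2)$, Eq.(7) gives

$$\big[w(1-\gamma/2)\big]'=-\tfrac14\beta Dw \tag{12}$$

The bracket is positive at $\beta_*$. If $D\le0$, it stays positive, so $\gamma<2$. Then $c$ increases by Eq.(5) and $H$ increases by Eq.(10). Also, $s'=-c/\beta$ drives $s$ to zero at a finite $\beta$.

If $D\equiv0$, then $w$ is linear in $\beta$ with a positive intercept, $w\propto1+\sigma\beta$. This is Eq.(3), or the Gaussian case when $\sigma=0$. A sum of independent Gamma and Gaussian energies has $D\le0$ by the Cauchy–Schwarz inequality (Supplementary Information, SI). We have shown:

**Result 2.** *If $D\le0$, there is no heat capacity maximum, there is no FST under Eq.(8), and there is a Kauzmann point at $T_K>0$. This covers every sum of independent Gaussian and Gamma energies, with either sign of $\sigma$. The single Gaussian and Gamma distributions are exactly the landscapes with $D\equiv0$.*

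**Landscapes with $D\ge0$.** Suppose that $q=\beta^2D$ is nonnegative and nondecreasing. For $h=\beta\gamma'$, Eq.(6) gives

$$h=\tfrac12\,[q+\gamma(2-\gamma)],\qquad h'=\tfrac12q'+\frac{1-\gamma}{\beta}\,h \tag{13}$$

To reach 2, $\gamma$ must first take a value in $(0,2)$, and there $h>0$. By the second equation, $h\exp[-\int(1-\gamma)d\beta/\beta]$ is nondecreasing, so $h$ remains positive afterwards. Thus $\gamma$ crosses 2 at most once and increases strictly from then on.

Next, Eq.(5) gives

$$\Phi'=\gamma's+\frac{c}{\beta}\,[1+\psi(\gamma-2)] \tag{14}$$

This is positive wherever $\gamma\ge2$, while $\Phi<0$ wherever $\gamma\le3$. Hence $\Phi$ has at most one zero, $\beta_{FS}$, at which it changes from negative to positive.

Suppose the zero exists. Beyond it, $As^{-\psi}\le H\le H(\beta_{FS})$, so $s$ is bounded away from zero. There is then no Kauzmann point, and the residual entropy $s_r=s(\beta\to\infty)$ is positive. Moreover, $h>0$ and $\gamma>3$ at $\beta_{FS}$ imply $q>\gamma(\gamma-2)>3$.

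Conversely, suppose that $s_r>0$ and that $q$ exceeds 3 somewhere. Then $\int c\,d\beta/\beta$ converges, so $c$ cannot increase forever and $\gamma$ reaches 2. If $\gamma$ stayed in $[2,3]$, we would have $\beta\gamma'\ge(q-3)/2\ge\text{const}>0$ at large $\beta$. This would make $\gamma$ unbounded, a contradiction. So eventually $\gamma\ge3+\eta$ for some $\eta>0$. Eq.(5) then gives $c\to0$, and $\Phi\ge\eta s_r-(\psi+1)c$ becomes positive.

**Result 3.** *Let $\beta^2D$ be nonnegative and nondecreasing, and assume Eq.(9). An FST occurs if and only if the liquid reaches $T=0$ with $s_r>0$ and $\sup\beta^2D>3$. It then occurs at a single temperature $T_{FS}<T_C$, below which $H$ decreases to the Arrhenius value $As_r^{-\psi}$.*

Since $w$ is convex here, $k$ changes sign at most once, from negative to positive. Three features often identified with the FST therefore occur, when present, in a fixed order on cooling:

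1. The curvature of $E_{IS}\sim1/T$ changes, at $\gamma=0$.
2. The heat capacity peaks, at $\gamma=2$.
3. The activation energy peaks, at $\gamma>3$.

**Comparison of landscapes.** Let two landscapes share $s_*,e_*,v_*,k_*$. Subtracting Eq.(6) for the two gives

$$(k_2-k_1)'=\tfrac12(D_2-D_1)-\tfrac12(k_1+k_2)(k_2-k_1) \tag{15}$$

This is a linear equation for $k_2-k_1$ with zero initial value. If $D_1\le D_2$, an integrating factor shows that $k_1\le k_2$. Integrating $(\ln v)'=-k$, $e'=-v$ and $s'=-\beta v$ in turn, we obtain:

**Result 4.** *If $D_1\le D_2$, then for $\beta>\beta_*$,*

$$\gamma_1\le\gamma_2,\qquad c_1\ge c_2,\qquad e_1\le e_2,\qquad s_1\le s_2,\qquad \Phi_1/s_1\le\Phi_2/s_2 \tag{16}$$

*The inequalities are strict if $D_1<D_2$. The first four also hold for formal continuations to $s<0$.*

The last inequality follows from the others, since $\Phi/s=\gamma-3-(\psi+1)c/s$. No monotonicity of $D$ is needed.

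**The gapped Gamma distribution.** The natural landscapes for comparison have constant $D=\varepsilon^2$. With $\delta=\beta-\beta_*$, define

$$Y=\frac{\sinh(\varepsilon\delta/2)}{\varepsilon},\qquad U=\cosh(\varepsilon\delta/2)+k_*Y \tag{17}$$

Eq.(7) gives $w\propto U$, and two integrations (SI) yield

$$v=\frac{v_*}{U^2},\qquad e=e_*-\frac{2v_*Y}{U} \tag{18}$$

$$s=s_*-\beta(e_*-e)+J,\qquad J=2v_*\int_0^\delta\frac{Y}{U}\,d\delta=\frac{2v_*(k_*\delta-2\ln U)}{k_*^2-\varepsilon^2} \tag{19}$$

The integral form shows that nothing is singular at $k_*^2=\varepsilon^2$. The parameters are $s_*,e_*,v_*,k_*,b_v$ and $\varepsilon$, one more than in ref. [14]. At $\varepsilon=0$ we recover Eq.(3), with $\alpha=4v_*/k_*^2$ and $E_0=e_*-2v_*/k_*$.

For $\varepsilon>\max(0,-k_*)$, the landscape has a bottom $e_0$. With $x=e-e_0$,

$$e_0=e_*-\frac{2v_*}{\varepsilon+k_*},\qquad v=\varepsilon x+rx^2,\qquad r=\frac{k_*^2-\varepsilon^2}{4v_*} \tag{20}$$

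$$s(e)=s_r+\frac1\varepsilon\Big[\Big(x+\frac\varepsilon r\Big)\ln\Big(1+\frac{rx}{\varepsilon}\Big)-x\ln\frac{x}{x_1}\Big] \tag{21}$$

where $x_1=4v_*\varepsilon\exp(\varepsilon\beta_*)/(\varepsilon+k_*)^2$.

For $r>0$ this is a negative binomial distribution. It describes $1/r$ modes per particle whose energies come in steps of $\varepsilon$, whereas the Gamma modes are continuous. For $r=0$ it is a Poisson distribution, and for $r<0$ it is the binomial landscape of two-level units with splitting $\varepsilon$. When $-\varepsilon<k_*<0$, a single isochore shows both signs of curvature of $E_{IS}\sim1/T$.

The Kauzmann problem is settled by the limit $\delta\to\infty$ of Eq.(19):

$$s_r=s_*-\Sigma(\varepsilon),\qquad \Sigma(\varepsilon)=\frac{2\beta_*v_*}{\varepsilon+k_*}+\frac{4v_*}{k_*^2-\varepsilon^2}\ln\frac{\varepsilon+k_*}{2\varepsilon} \tag{22}$$

Since $\Sigma=\int_{\beta_*}^\infty c\,d\beta/\beta$, Result 4 shows that it decreases strictly with $\varepsilon$. It diverges as $\varepsilon\downarrow\max(0,-k_*)$ and vanishes as $\varepsilon\to\infty$. Hence

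$$\Sigma(\varepsilon_c)=s_* \tag{23}$$

defines a unique *critical gap*, which does not depend on $A$ or $\psi$. Our main result follows.

**Result 5.** *Assume Eq.(9).*

*(a) The gapped Gamma landscape has a Kauzmann point and no FST if $0\le\varepsilon<\varepsilon_c$. It has neither if $\varepsilon=\varepsilon_c$. If $\varepsilon>\varepsilon_c$, it has no Kauzmann point and exactly one FST, at a temperature $T_{FS}(\varepsilon)<T_C$.*

*(b) Any landscape with the same reference values and $D\le\varepsilon_c^2$ has no FST.*

*(c) Any landscape with the same reference values and $D\ge\varepsilon_-^2$, where $\varepsilon_->\varepsilon_c$, has an FST and no Kauzmann point. If also $D\le\varepsilon_+^2$, every extremum of $H$ lies between $T_{FS}(\varepsilon_-)$ and $T_{FS}(\varepsilon_+)$.*

Part (a) is Result 3 with $q=\beta^2\varepsilon^2$, combined with Eq.(22). The cases without a bottom are treated in the SI.

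For (b), compare with the landscape $\varepsilon_c$, which has $s>0$ and $\Phi<0$ at every finite $\beta$. Eq.(16) then gives $\Phi<0$.

For (c), comparison with $\varepsilon_-$ gives $s\ge s_r(\varepsilon_-)>0$, and $\Phi>0$ for $T<T_{FS}(\varepsilon_-)$. Comparison with $\varepsilon_+$ gives $\Phi<0$ for $T>T_{FS}(\varepsilon_+)$.

Part (a) shows that the threshold in (b) and (c) cannot be improved. More generally, whenever $\varepsilon_-^2\le D\le\varepsilon_+^2$, Eq.(18) and Eq.(19) bracket the true $E_{IS}$ and $S_c$, and $T_K(\varepsilon_+)\le T_K\le T_K(\varepsilon_-)$. Here $T_K=0$ if there is no Kauzmann point. In particular, for $D\ge0$ the matched Gamma distribution gives an upper bound on $T_K$.

**Equation of state.** From Eq.(19), the free energy per particle and the compressibility factor are

$$f=a_v+(1+b_v)e_*-T(s_*+J),\qquad Z=\frac{\rho}{T}\frac{\partial f}{\partial\rho} \tag{24}$$

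On the liquid branch, $J$ is analytic in $T$, $k_*$ and $\varepsilon^2$. Neither the FST nor a sign change of $k_*$ with density requires a thermodynamic singularity.

The singular terms of ref. [14] diverge as $u=(e-E_0)/\sigma$ tends to zero or infinity. In both limits, Eq.(3) gives $s\to-\infty$. For finite, smooth parameters, the equilibrium liquid meets its Kauzmann point first.

For hard particles, an accessible pole follows from the known free-volume construction [19,20]. Let $e$ now denote the jamming volume per particle, and approximate the entropy within a basin by $d\ln(1/\rho-e)$ in $d$ dimensions. Maximizing the total entropy gives Eq.(2) with $\beta=P/T=d/(1/\rho-e)$. With $\rho_J=1/e_0$, this rearranges to

$$Z=\frac{d+\beta x}{1-\rho/\rho_J} \tag{25}$$

For $\varepsilon\ge\varepsilon_c$, the liquid persists up to $\rho_J$ and $\beta x$ vanishes exponentially. The pole then has the Salsburg–Wood amplitude $d$. For $\varepsilon<\varepsilon_c$, the system freezes at its Kauzmann volume $e_K$ and continues with $Z=d/(1-\rho e_K)$.

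# Applications

We consider the published silica fits, two microscopic models for which $D$ can be calculated exactly, and one explicit transition. All numbers are direct evaluations of closed formulas. No simulation or fitting was performed.

**BKS silica.** Simulations show an inflection of $E_{IS}(T)$ below the fragile regime [5]. By Result 2, such a landscape must have $D>0$ somewhere. No Gamma distribution, or sum of Gamma energies, reproduces this feature.

The parameter jump reported in ref. [14] has a simple origin. The relation $E_0=e_*-2v_*/k_*$ has a pole where $k_*$ passes smoothly through zero. It places $E_0$ below $E_{IS}$ on the fragile side and above it on the strong side, so $E_{0,strong}>E_{0,fragile}$ arises without any change of state.

In Table S2 of ref. [14], $E_0$ jumps by 50.6 kJ/mol between $\rho=2.80$ and $3.01$ g/cm³. Yet the same parameters give $E_{IS}=-1865.0$ and $-1863.1$ kJ/mol at 3000 K, and $-1860.0$ and $-1860.4$ kJ/mol at 4000 K. The two curves cross, so the jump of $E_0$ is not an energy of transition.

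**Hard discs in a narrow channel.** The jammed states of this system are sequences of regular and defect contacts, with no two defects adjacent [10]. We measure $e$ from the densest state, in units of the volume added by one defect. With $t=\exp(-\beta)$, the exact result is (SI)

$$D=1-\frac{12t^2}{(1+4t)^2} \tag{26}$$

This is positive and increases with $\beta$, so Result 3 applies. The landscape does not belong to our family, and it therefore provides a test of the bounds. For the reference point $t=1/4$, we have $13/16\le D<1$.

**Table 1.** Predictions for confined discs from the reference point $\beta_*=\ln4$. Where $s_r<0$, the values of $e_0$ and $s_r$ are formal continuations past a Kauzmann point.

| | Gamma | $\varepsilon^2=13/16$ | Exact | $\varepsilon^2=1$ |
|---|---|---|---|---|
| $e$ at $\beta=3$ | 0.0278 | 0.0425 | 0.0434 | 0.0453 |
| bottom, $e_0$ | −0.561 | −0.007 | 0 | 0.005 |
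| $s_r$ | $-\infty$ | −0.033 | 0 | 0.018 |
| $\beta$ at the maximum of $c$ | none | 2.94 | 2.82 | 2.74 |

Every exact value lies between its two bounds. At $\beta=3$, the Gamma prediction for $e$ is off by 36%, and the bounds by 2% and 4%.

**Network liquids.** In the low-temperature form of Wertheim's theory [21], the fraction $X$ of unbonded sites obeys $1-X=KX^2\exp\beta$, in units of the bond energy. Here $K$ is constant at fixed density and $e-e_0\propto X$. This gives (SI)

$$D=1-\frac{12(1-X)^2}{(2-X)^4},\qquad \tfrac14\le D\le1 \tag{27}$$

Bond formation thus puts the landscape on the side $D>0$ at every density. With Eq.(9), an FST is guaranteed if $\varepsilon_c<1/2$ and excluded if $\varepsilon_c\ge1$.

**An explicit transition.** For the Poisson case $k_*=\varepsilon$, put $y=\beta\varepsilon$. Then $\gamma=y$, $c=my^2\exp(-y)$ and $s=s_r+m(1+y)\exp(-y)$, with $m$ constant. The heat capacity peaks at $y=2$. For $\psi=1$, the condition $\Phi=0$ becomes

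$$\frac{s_r}{m}=\frac{y^2+2y+3}{y-3}\,\exp(-y),\qquad y>3 \tag{28}$$

For example, $s_r/m=19\exp(-5)\approx0.128$ gives $y=5$, or $T_{FS}=0.4\,T_C$. At that point $c=s$, and Eq.(11) shows that $H$ is 1.52 times its low-temperature Arrhenius value.

# Discussions and conclusions

The Gamma distribution improves on the Gaussian one by allowing a third cumulant. Our results show that asymmetry alone does not produce an FST on cooling. The fourth cumulant must also fall below its Gamma value, $3\kappa_3^2/2\kappa_2$. The quantity $D$ measures this deficit, and it gives a quantitative form to the depletion of low-energy states discussed in refs. [7–9].

The gapped Gamma theory contains every fit of ref. [14] and remains in closed form. With one more parameter, it adds a curvature change on a single isochore, a heat capacity maximum and an FST. It also supplies the extremal cases that bound other landscapes. Result 3 turns the residual entropy scenario of refs. [9,12] into a necessary and sufficient condition within an explicit class. Result 5 shows that the FST is not a universal consequence of the PEL and Adam–Gibbs theories, and Eq.(24) shows that it needs no liquid-liquid transition.

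The scope of these conclusions is set by their assumptions. The thermodynamic results use a smooth concave entropy and the linear vibrational free energy of ref. [14]. The dynamical results also use Eq.(8) or Eq.(9), which we have not derived from microscopic dynamics. Barriers with explicit temperature dependence, as in ref. [22], are not covered. Neither are trap models in which $H$ only levels off [8]. For the gapped Gamma landscape with Eq.(9), levelling off and passing through a maximum are equivalent, since both require $s_r>0$.

Finally, $\varepsilon_c$ needs data at only one temperature, but the bounds need limits on $D$ over the range being predicted. Estimating $D$ for silica and water, by fitting Eq.(18) or from energy histograms, remains to be done.

## Supplementary information

**Sums of Gamma energies.** The cumulants of independent contributions add. With $\theta_j=\sigma_j/(1+\sigma_j\beta)$ and a constant Gaussian part $v_G\ge0$, we have $v=v_G+\sum\alpha_j\theta_j^2$ and $\theta_j'=-\theta_j^2$. Therefore

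$$v^2D=3v'^2-2vv''=12\Big[\Big(\sum\alpha_j\theta_j^3\Big)^2-v\sum\alpha_j\theta_j^4\Big]\le0 \tag{S1}$$

by the Cauchy–Schwarz inequality. Since $\gamma(0)=0$, Result 2 applies with $\beta_*=0$.

**Derivation of Eq.(18) to Eq.(22).** The function $U$ satisfies $U''=\varepsilon^2U/4$, with $U=1$ and $U'=k_*/2$ at $\delta=0$. Hence $w=w(\beta_*)U$. Direct differentiation gives

$$\Big(\frac YU\Big)'=\frac1{2U^2},\qquad k_*U-2U'=(k_*^2-\varepsilon^2)Y \tag{S2}$$

The first identity yields Eq.(18). By Eq.(2), $[s+\beta(e_*-e)]'=e_*-e=2v_*Y/U$. Integrating this with the second identity yields Eq.(19).

For $\varepsilon>\max(0,-k_*)$, write

$$2\varepsilon U=(\varepsilon+k_*)\exp(\varepsilon\delta/2)+(\varepsilon-k_*)\exp(-\varepsilon\delta/2) \tag{S3}$$

This is positive for all $\delta\ge0$, and $Y/U\to1/(\varepsilon+k_*)$ gives $e_0$. Then

$$x=\frac{2v_*\exp(-\varepsilon\delta/2)}{(\varepsilon+k_*)U},\qquad \varepsilon+rx=\frac{(\varepsilon+k_*)\exp(\varepsilon\delta/2)}{2U} \tag{S4}$$

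The product of these is $v$, which proves Eq.(20). Their ratio gives $\varepsilon\beta=\ln[(1+rx/\varepsilon)x_1/x]$, and integrating $ds/dx=\beta$ gives Eq.(21).

At large $\delta$, $2\ln U=\varepsilon\delta+2\ln[(\varepsilon+k_*)/2\varepsilon]$ up to exponentially small terms. The terms linear in $\delta$ cancel in Eq.(19), leaving Eq.(22).

**Remaining cases of Result 5(a).** The case $\varepsilon=0$ is Result 2. For $0<\varepsilon\le-k_*$, Eq.(S3) shows that $U$ decreases, so $k<0$ and $v\ge v_*$. If $U$ has a zero, it is simple and $v$ is not integrable there. Whether or not it has one, $s$ reaches zero at a finite $\beta$ while $U>0$. Since $\gamma\le0$, there is no FST.

**Confined discs.** Each defect carries the weight $t$, and adjacent defects are forbidden. The largest eigenvalue of the transfer matrix then obeys $\lambda^2=\lambda+t$, and $s-\beta e=\ln\lambda$. With $R=\sqrt{1+4t}$,

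$$\lambda=\frac{1+R}{2},\qquad e=\frac{R-1}{2R},\qquad v=\frac{t}{R^3},\qquad k=\frac{1-2t}{1+4t},\qquad k'=\frac{6t}{(1+4t)^2} \tag{S5}$$

Eq.(6) gives Eq.(26). At $t=1/4$, the reference values are $s_*=0.39125$, $e_*=0.14645$, $v_*=0.08839$ and $k_*=1/4$. Table 1 follows from Eq.(18), Eq.(20), Eq.(22) and the condition $\beta k=2$.

**Network liquids.** The mass action law gives $-X'=V$, where $V=X(1-X)/(2-X)$. Since $v\propto V$, we have $k=V_X$ and $D=V_X^2-2VV_{XX}$. With $z=2-X$,

$$V=3-z-\frac2z,\qquad V_X=1-\frac2{z^2},\qquad V_{XX}=-\frac4{z^3} \tag{S6}$$

Thus $D=1-12(z-1)^2/z^4$. For $1\le z\le2$, the ratio $(z-1)/z^2$ lies in $[0,1/4]$, which gives Eq.(27).
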